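\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ec}[1]{\lightning(#1)}
\newcommand{\upd}[2]{\mathop{{}^{#1}{\Rrightarrow}^{#2}}}
\newcommand{\bupd}{\mathop{\dot{\Rrightarrow}}}
\newcommand{\later}{\mathop{\triangleright}}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\bind}{\mathbin{\gg\mkern-8mu=}}
\newcommand{\Sep}{\mathop{\mbox{\Large$*$}}\nolimits}
\newcommand{\wpre}[2]{\mathsf{wp}\;#1\;\{#2\}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\tpstep}{\mathsf{tpStep}}
\newcommand{\exec}{\mathsf{exec}}
\newcommand{\pexec}{\mathsf{pexec}}
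\newcommand{\sstep}{\mathsf{sstep}}
\newcommand{\pstep}{\mathsf{pstep}}

\title{A Single-Path Proof of Soundness for Error Bounds\\ of Concurrent Probabilistic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the adequacy theorem of Coneris, the separation logic of Li et al.\ for bounding the error probability of concurrent, higher-order, probabilistic programs. The theorem, the model and the class of schedulers are unchanged. The original proof derives a bound for every outcome of each random choice and composes these bounds inside the logic. We follow just one outcome. If the error budget is below the true probability of error, then it is still below that probability after some outcome, and such a \emph{deficit} cannot last until the end of an execution. The same argument proves the safety theorem of Coneris, in a stronger form in which one budget covers wrong results and stuck executions together.
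\end{abstract}

\section{Introduction}

Randomized concurrent data structures are often allowed to give a wrong answer with small probability. Coneris~\cite{coneris} is a logic for proving that this probability really is small. It extends Iris~\cite{iris} with the \emph{error credits} $\ec{\eps}$ of Eris~\cite{eris} and the \emph{presampling tapes} of Clutch~\cite{clutch}. Everything verified in Coneris rests on its adequacy theorem: a postcondition proved from $\ec{\eps}$ is violated with probability at most $\eps$, whichever scheduler is used.

For non-probabilistic Iris, adequacy has a simple structure. One takes an execution and carries the weakest preconditions of the threads along it. The proof for Coneris~\cite[\S7.2]{coneris} instead works over the whole tree of outcomes. This tree branches when the scheduler picks a thread, when the thread takes a step, and when the proof presamples a value. The bounds for the subtrees have to be recombined by monadic composition properties of the modalities in the model, inside an induction on the number of steps and a structural induction on one of those modalities. Safety then needs a second proof of the same kind.

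In this paper we show that one path through the tree is enough. We assume that the budget is \emph{strictly less} than the probability of error, and at each branching we pick an outcome that keeps this inequality true.

\paragraph{Contributions.}
\begin{itemize}
\item A proof of adequacy that never composes error bounds. Inside the logic, its only probabilistic principle is that $\E[X]<\E[Y]$ forces $X<Y$ at some outcome.
\item A separation of the two inductions. The structural induction becomes a lemma about a function on states, with four immediate cases. The induction on steps becomes the iteration of one entailment.
\item A joint bound on wrong results and stuck executions, which contains the safety theorem and needs no further reasoning in the logic.
\end{itemize}
We take only definitions from~\cite{coneris}. The results we import are the basic rules and the consistency of the non-probabilistic Iris base logic.

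\paragraph{Outline.}
Section~\ref{sec:motivation} explains the idea on an example. Section~\ref{sec:prelim} fixes the semantics, and Section~\ref{sec:logic} states the theorems. Section~\ref{sec:model} recalls the model and gives the proofs. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and conclude.

\section{Motivation and Technical Challenges}
\label{sec:motivation}

\paragraph{Following a Deficit.}
The program $\mathsf{rand}\,3+\mathsf{rand}\,3$ adds two uniform samples from $\{0,\dots,3\}$, so it returns $0$ with probability $1/16$. Suppose that someone claims to prove, from a budget $\eps<1/16$, that the result is positive. At each sample their proof may redistribute its budget among the outcomes, provided the mean does not grow. We answer $0$ both times. After the first answer, their budget is at most $4\eps$, while the remaining probability of error, which we call the \emph{risk}, is $1/4$. After the second, their budget is at most $16\eps$ and the risk is $1$. They lack the full credit that would let them dismiss this case, so they must prove $0>0$.

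In general the right answer depends on how the budget was redistributed. Some answer always works, because the risk is preserved on average and the budget does not grow on average.

\paragraph{Why One Outcome Is Easier.}
In a direct proof, the induction hypothesis gives the bound $b_a$ for an outcome $a$ only under a stack $M$ of update and later modalities. To sum over outcomes, one must pass from $\forall a.\,M\,b_a$ to $M\,\forall a.\,b_a$ and compose the bounds under $M$. The stack must also be carried through the structural induction. A deficit, by contrast, is a pure \emph{hypothesis}. It tells us which $a$ to use before we meet any modality, so we just instantiate the quantifier.

\paragraph{Thin-Air Credits and Concurrency.}
Two features of Coneris could threaten the deficit. First, a proof may request an arbitrarily small extra credit. Since the deficit is strict, we can grant half of it. Second, a thread may presample after it has been scheduled and before it steps. In the new state, the deficit might be due to a different thread. We avoid this by recording the chosen thread in the state of the scheduler.

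\section{Preliminaries}
\label{sec:prelim}

\subsection{Probability Theory}

A \emph{distribution} on a countable set $A$ is a function $\mu:A\to[0,1]$ whose \emph{mass} $\sum_a\mu(a)$ is at most $1$. We write $\ret(a)$ for the point mass at $a$, and put $(\mu\bind k)(b)=\sum_a\mu(a)\,k(a)(b)$. For $X\ge0$ let $\E_\mu[X]=\sum_a\mu(a)X(a)$. The indicator of a predicate $P$ is $[P]$, and $\Pr_\mu[P]$ is its expectation. We use the averaging principle
\begin{equation}
\E_\mu[X]<\E_\mu[Y]\quad\Longrightarrow\quad X(a)<Y(a)\ \text{ for some $a$ with }\mu(a)>0.
\tag{Avg}\label{avg}
\end{equation}
Indeed, otherwise $\mu(a)X(a)\ge\mu(a)Y(a)$ for all $a$, and summing contradicts the premise.

\subsection{Language and Operational Semantics}

The syntax of ConcRandML, the language of Coneris, plays no role here. It has expressions $e$, among them the values, and states $\sigma$ consisting of a heap and tapes. One reduction is described by a distribution $\step(e,\sigma)$ on triples $(e',\sigma',l)$, where $l$ lists the forked threads. The pair $(e,\sigma)$ is \emph{reducible} if this distribution is nonzero. In that case it is a point mass or a uniform distribution, and so has mass $1$.

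\paragraph{Thread Pools and Schedulers.}
A \emph{pool} is a nonempty list $\vec e=[e_0,e_1,\dots]$, and a configuration is a pair $\rho=(\vec e,\sigma)$. Both are called \emph{final} if $e_0$ is a value. Thread $i$ is \emph{idle} if $e_i$ is a value or does not exist.\footnote{In~\cite{coneris}, $\tpstep$ is displayed only for existing threads. We let other indices stutter, so that a scheduler cannot violate safety just by naming one. Sending them to the zero distribution would not affect the proof of Theorem~\ref{thm:adequacy}: such an index would have risk $0$ and would never be selected.} For non-final $\rho$,
\[
\tpstep(\rho,i)=
\begin{cases}
\ret(\rho)&\text{if $i$ is idle,}\\
\step(e_i,\sigma)\bind\lambda(e',\sigma',l).\ \ret(\vec e\,[i\mapsto e']\cdot l,\ \sigma')&\text{otherwise,}
\end{cases}
\]
where $\cdot$ is concatenation. A \emph{scheduler} $\zeta$ has a countable set of internal states. For each internal state $s$ and configuration $\rho$, it gives a distribution $\zeta(s,\rho)$ on pairs $(t,i)$ of a next internal state and an index $i\in\mathbb N$. This distribution may depend on everything except the tapes, and its mass may be less than $1$.

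\paragraph{Program Execution.}
If $n=0$ or $\rho$ is final, then $\pexec_{\zeta,n}(s,\rho)=\ret(s,\rho)$. Otherwise,
\begin{equation}
\pexec_{\zeta,n}(s,\rho)=\zeta(s,\rho)\bind\lambda(t,i).\ \tpstep(\rho,i)\bind\lambda\rho'.\ \pexec_{\zeta,n-1}(t,\rho').
\label{eq:pexec}
\end{equation}
The distribution $\exec_{\zeta,n}(s,\rho)$ on values is $\ret(e_0)$ if $\rho$ is final. For non-final $\rho$, it is zero if $n=0$ and obeys the recursion~\eqref{eq:pexec} if $n>0$. It increases with $n$, and $\exec_\zeta(s,\rho)$ is its pointwise limit.

\section{Logic}
\label{sec:logic}

\subsection{Adequacy and Safety}

Let $\varphi$ be a pure predicate on values, and let $\eps\ge0$. As usual in Iris, a triple is said to hold if it is provable for every choice of the ghost names used by the model. The main theorem of~\cite{coneris} is the following.

\begin{theorem}[Adequacy]\label{thm:adequacy}
Suppose that $\{\ec\eps\}\,e\,\{\varphi\}$ holds. For every scheduler $\zeta$, internal state $s$ and program state $\sigma$,
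\[\Pr\nolimits_{\exec_\zeta(s,([e],\sigma))}[\neg\varphi]\le\eps.\]
\end{theorem}

Call a pool \emph{bad} if its first thread is a value that violates $\varphi$. Executions that get stuck contribute no mass to $\pexec$, so the next theorem bounds both kinds of failure at once.

\begin{theorem}[Joint safety and correctness]\label{thm:safety}
Suppose that $\{\ec\eps\}\,e\,\{\varphi\}$ holds and that every $\zeta(s,\rho)$ has mass $1$. For all $n$, $s$ and $\sigma$,
\[\Pr\nolimits_{\pexec_{\zeta,n}(s,([e],\sigma))}[\text{the pool is not bad}]\ge1-\eps.\]
\end{theorem}

The case $\varphi=\True$ is the safety theorem of~\cite{coneris}. The joint statement is the informal reading of triples given in~\cite[\S2]{coneris}. Adding the two bounds stated as theorems there gives only $1-2\eps$.

\subsection{Rules of the Base Logic}

Besides the rules for $*$, $\wand$, disjunction, quantifiers and pure assertions, we need only a few facts about the later modality $\later$ and the updates $\upd{\mathcal E_1}{\mathcal E_2}$ of Iris~\cite{iris}. Each of these modalities $M$ is monotone and satisfies $P*MQ\vdash M(P*Q)$. To prove $P*MQ\vdash MR$, it therefore suffices to prove $P*Q\vdash R$. We call this \emph{passing under} $M$. Moreover, $P\vdash\later P$ and $P\vdash\upd\top\emptyset\upd\emptyset\top P$. Hence
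\[TP\ :=\ \upd\top\emptyset\later\upd\emptyset\top P\]
is monotone and satisfies $P\vdash TP$.

The consistency theorem of Iris~\cite{essence,iris} says that $(\bupd\later)^m\False$ is unprovable for every $m$, where $\bupd$ is the basic update.

\section{Semantic Model and Soundness}
\label{sec:model}

\subsection{Model}

The definitions in this subsection are those of~\cite[\S7.1]{coneris}. Budgets $\eps$ are nonnegative reals.

\paragraph{Weakest Precondition.}
The triple $\{P\}\,e\,\{Q\}$ stands for $\square(P\wand\wpre eQ)$, so if it holds then $P\vdash\wpre eQ$. The weakest precondition is the guarded fixed point
\begin{align*}
\wpre eQ:={}&\forall\sigma_1,\eps_1.\ S(\sigma_1,\eps_1)\wand\upd\top\emptyset\sstep\;\sigma_1\;\eps_1\;\Big\{\sigma_2,\eps_2.\\
&\quad\Big(e\in\Val*\upd\emptyset\top\big(S(\sigma_2,\eps_2)*Q(e)\big)\Big)\ \lor\\
&\quad\Big(e\notin\Val*\pstep\;(e,\sigma_2)\;\eps_2\;\big\{e',\sigma_3,l,\eps_3.\ \later\sstep\;\sigma_3\;\eps_3\;\{\sigma_4,\eps_4.\\
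&\qquad\quad\upd\emptyset\top\big(S(\sigma_4,\eps_4)*\wpre{e'}Q*\Sep_{e''\in l}\wpre{e''}\True\big)\}\big\}\Big)\Big\}.
\end{align*}

\paragraph{State and Program Step Preconditions.}
A distribution $\mu$ on states is \emph{erasable at $\sigma$} if, for every scheduler $\zeta$ and all $s$, $\vec e$ and $n$, the two distributions
\[\mu\bind\lambda\sigma'.\ \pexec_{\zeta,n}(s,(\vec e,\sigma'))\qquad\text{and}\qquad\pexec_{\zeta,n}(s,(\vec e,\sigma))\]
have the same marginal on pools. The predicate $\sstep\;\sigma\;\eps\;\Phi$ is defined inductively by four rules, whose premises are:
\begin{enumerate}
\item[(S1)] $1\le\eps$;
\item[(S2)] $\Phi(\sigma,\eps)$;
\item[(S3)] $\forall\eps'.\ \eps<\eps'\wand\sstep\;\sigma\;\eps'\;\Phi$;
\item[(S4)] $\forall\sigma'.\ \mu(\sigma')>0\wand\sstep\;\sigma'\;F(\sigma')\;\Phi$, for some $\mu$ erasable at $\sigma$ and some $[0,1]$-valued $F$ with $\E_\mu[F]\le\eps$.
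\end{enumerate}
Erasability is a premise of (S4). That presampling is erasable is needed to derive the presampling rule from the model, but it plays no part in adequacy.

The assertion $\pstep\;(e,\sigma)\;\eps\;\Phi$ says that $(e,\sigma)$ is reducible and that, for some $[0,1]$-valued $F$ with $\E_{\step(e,\sigma)}[F]\le\eps$,
\[\forall e',\sigma',l.\ \step(e,\sigma)(e',\sigma',l)>0\wand\Phi\big(e',\sigma',l,F(e',\sigma',l)\big).\]

\paragraph{Initial Resources.}
The state interpretation $S(\sigma,\eps)$ owns authoritative ghost copies of the heap, the tapes and the budget. The credit $\ec\eps$ is a fragment of the budget~\cite{eris}. We use the consistency of Iris in the following routine form, which does not involve programs or probabilities.

\begin{fact}\label{fact:consistent}
If $\eps<1$, the entailment $S(\sigma,\eps)*\ec\eps\vdash T^m\False$ cannot hold for every choice of ghost names.
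\end{fact}
\begin{proof}
Let $w_{\mathcal E}$ be world satisfaction together with the tokens for the mask $\mathcal E$. The definition of the update gives $w_{\mathcal E_1}*\upd{\mathcal E_1}{\mathcal E_2}P\vdash\bupd\later(w_{\mathcal E_2}*P)$, and hence $w_\top*TP\vdash(\bupd\later)^3(w_\top*P)$. For $\eps<1$, the ghost elements in $w_\top*S(\sigma,\eps)*\ec\eps$ are valid and can be allocated under $\bupd$. The entailment would thus prove $(\bupd\later)^{3m+1}\False$.
\end{proof}

\subsection{Soundness}

Fix $\varphi$ and $\zeta$. For each internal state $t$ and index $i$, add to $\zeta$ a new internal state $\langle t,i\rangle$, and set
\[\zeta(\langle t,i\rangle,\rho):=\ret(t,i).\]
In this state the scheduler is committed to thread $i$. The new states ignore $\rho$, so the result is again a scheduler. All transitions lead to old states, and executions from old states are unchanged. Define the \emph{risk}
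\[r_n(s,\vec e,\sigma):=\Pr\nolimits_{\pexec_{\zeta,n}(s,(\vec e,\sigma))}[\text{the pool is bad}].\]
Call a function $f$ from states to $[0,1]$ \emph{harmonic} if $f(\sigma)=\E_\mu[f]$ whenever $\mu$ is erasable at $\sigma$. The risk has four properties. In (R3) and (R4), we assume that $n>0$ and that $\rho=(\vec e,\sigma)$ is not final.
\begin{enumerate}
\item[(R1)] If $n=0$ or $\vec e$ is final, then $r_n(s,\vec e,\sigma)=[\vec e\text{ is bad}]$.
\item[(R2)] Each function $r_n(s,\vec e,-)$ is harmonic.
\item[(R3)] $r_n(s,\rho)=\E_{(t,i)\sim\zeta(s,\rho)}\big[r_n(\langle t,i\rangle,\rho)\big]$.
\item[(R4)] If $i$ is idle or $(e_i,\sigma)$ is reducible, then $r_n(\langle t,i\rangle,\rho)=\E_{\rho'\sim\tpstep(\rho,i)}\big[r_{n-1}(t,\rho')\big]$.
\end{enumerate}
Here (R1) is the base case of $\pexec$, and (R2) is the definition of erasability applied to the set of bad pools. Equation~\eqref{eq:pexec} at $\langle t,i\rangle$ gives the identity in (R4) for every $i$. Substituting it into~\eqref{eq:pexec} at $s$ gives (R3).

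We first show that a state step cannot remove a deficit.

\begin{lemma}\label{lem:select}
If $f$ is harmonic, then
\[\big(\eps<f(\sigma)\big)*\sstep\;\sigma\;\eps\;\Phi\ \vdash\ \exists\sigma',\eps'.\ \big(\eps'<f(\sigma')\big)*\Phi(\sigma',\eps').\]
\end{lemma}
\begin{proof}
Let $G$ be the right-hand side. We use induction on $\sstep$ with the predicate $(\eps<f(\sigma))\wand G$. In each case, assume $\eps<f(\sigma)$.
\begin{enumerate}
\item[(S1)] This case is impossible, since $f\le1$.
\item[(S2)] Take $(\sigma',\eps')=(\sigma,\eps)$.
\item[(S3)] Use the induction hypothesis at $\eps'=(\eps+f(\sigma))/2$.
\item[(S4)] We have $\E_\mu[F]\le\eps<f(\sigma)=\E_\mu[f]$. By~\eqref{avg}, some $\sigma'$ has $\mu(\sigma')>0$ and $F(\sigma')<f(\sigma')$. Use the induction hypothesis at this $\sigma'$.\qedhere
\end{enumerate}
\end{proof}

Next, let $D_n$ assert that we own the resources for some configuration whose budget is below its $n$-step risk:
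\begin{align*}
W(\vec e)&:=\wpre{e_0}\varphi*\Sep_{j\ge1}\wpre{e_j}\True,\\
D_n&:=\exists s,\vec e,\sigma,\eps.\ \big(\eps<r_n(s,\vec e,\sigma)\big)*S(\sigma,\eps)*W(\vec e),\qquad D_{-1}:=\False.
\end{align*}

\begin{lemma}\label{lem:step}
For all $n\ge0$, we have $D_n\vdash TD_{n-1}$.
\end{lemma}
\begin{proof}
Assume $\eps_1<r_n(s,\vec e,\sigma_1)$, $S(\sigma_1,\eps_1)$ and $W(\vec e)$. By (R2), Lemma~\ref{lem:select} applies to every risk function below.

Suppose first that $n=0$ or $\vec e$ is final. The risk is positive, so by (R1), $e_0$ is a value that violates $\varphi$. Apply $\wpre{e_0}\varphi$ to $S(\sigma_1,\eps_1)$, pass under $\upd\top\emptyset$, and use Lemma~\ref{lem:select}. As $e_0$ is a value, the first disjunct holds. It gives $\upd\emptyset\top\varphi(e_0)$, that is, $\upd\emptyset\top\False$. This entails the remaining goal $\later\upd\emptyset\top D_{n-1}$.

Otherwise, apply~\eqref{avg} to (R3) with the constant $X=\eps_1$, whose expectation is at most $\eps_1$. We obtain $(t,i)$ with
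\[\eps_1<r_n(\langle t,i\rangle,\vec e,\sigma_1).\]
If $i$ is idle, the right-hand side is $r_{n-1}(t,\vec e,\sigma_1)$ by (R4). Then we already have $D_{n-1}$, and hence $TD_{n-1}$.

If $i$ is not idle, apply the weakest precondition of $e_i$ to $S(\sigma_1,\eps_1)$ and pass under $\upd\top\emptyset$. Since $e_i$ is not a value, Lemma~\ref{lem:select} yields the $\pstep$ disjunct for some $\sigma_2,\eps_2$ with
\[\eps_2<r_n(\langle t,i\rangle,\vec e,\sigma_2).\]
This disjunct says that $(e_i,\sigma_2)$ is reducible, and it supplies $F$ with $\E_{\step(e_i,\sigma_2)}[F]\le\eps_2$. By (R4) and~\eqref{avg}, some outcome $(e',\sigma_3,l)$ of positive probability satisfies
\[\eps_3:=F(e',\sigma_3,l)<r_{n-1}(t,\vec e\,',\sigma_3),\qquad\text{where }\vec e\,':=\vec e\,[i\mapsto e']\cdot l.\]
Instantiate the $\pstep$ at this outcome and pass under $\later$. Lemma~\ref{lem:select} yields the innermost assertion for some $\sigma_4,\eps_4$ with
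\[\eps_4<r_{n-1}(t,\vec e\,',\sigma_4).\]
Passing under $\upd\emptyset\top$, we receive $S(\sigma_4,\eps_4)$ and the weakest preconditions of $e'$ and of the threads in $l$. With those of the untouched threads, they make up $W(\vec e\,')$. This proves $D_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
Suppose that $\eps<r_n(s,[e],\sigma)$ for some $n$. Then $\eps<1$. The triple and $n+1$ uses of Lemma~\ref{lem:step} give
\[S(\sigma,\eps)*\ec\eps\ \vdash\ D_n\ \vdash\ T^{n+1}\False,\]
contradicting Fact~\ref{fact:consistent}. Therefore
\begin{equation}
r_n(s,[e],\sigma)\le\eps\qquad\text{for all }n.
\label{eq:bound}
\end{equation}
Now $r_n(s,\rho)=\Pr_{\exec_{\zeta,n}(s,\rho)}[\neg\varphi]$, because the two sides have the same base cases and the same recursion. Monotone convergence as $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
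The derivation of~\eqref{eq:bound} used only (R1)--(R4). Let $q_n(s,\rho)$ be the probability under $\pexec_{\zeta,n}(s,\rho)$ that the pool is not bad. It suffices to check these four properties for $1-q_n$.

Property (R1) is immediate. The function $q_n$ satisfies (R2)--(R4) for the same reasons as $r_n$. So does $1-q_n$, because each distribution in these equations has mass $1$. For an erasable $\mu$, take $n=0$ in the definition of erasability. For $\zeta(s,\rho)$, this is the hypothesis, which the new states also meet. For $\tpstep(\rho,i)$, it holds because the thread is idle or reducible.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Soundness of Error Credits.}
Error credits are due to Aguirre et al.~\cite{eris}, and presampling and its erasure to Gregersen et al.~\cite{clutch}. The closest work is that of Li et al.~\cite{coneris}, to whom the model, Theorem~\ref{thm:adequacy} and the safety theorem belong. Theirs is the only earlier proof of these theorems that we know. Continuous-Eris~\cite{continuous} reuses its technique for thin-air credits in a sequential logic.

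Our proof shares with theirs the reduction to finitely many steps and the use of the induction principle of $\sstep$. The difference is the invariant. Carrying a failure of the bound forwards removes the composition properties of $\sstep$ and $\pstep$, the exchange of quantifiers with modalities, and the separate proof of safety. Their proof is mechanized in Rocq, and ours is not.

\paragraph{Adequacy in Iris.}
Lemma~\ref{lem:step} is modelled on the preservation lemma of the standard Iris adequacy proof~\cite{essence,iris}. There the execution is given in advance. Here the path is chosen inside the logic, and each outcome is picked only after the proof has revealed its redistribution $F$. Crawford~\cite{crawford} studies the complications that later credits cause for the non-probabilistic adequacy proof, where they invalidate the laws relating updates to plain propositions. Lemmas~\ref{lem:select} and~\ref{lem:step} use none of those laws.

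\paragraph{Conditional Expectations.}
The idea of descending a tree of random choices while preserving an inequality between expectations is classical. It is the method of conditional expectations of Erd\H{o}s and Selfridge~\cite{erdos}, developed further by Raghavan~\cite{raghavan}. Reading a budget as the capital of a gambler who plays against an opponent choosing the outcomes is the viewpoint of game-theoretic probability~\cite{shafer}. Our contribution is to use this idea as the invariant of an adequacy proof with presampling and adversarial scheduling.

\section{Conclusion}
\label{sec:conclusion}

Both soundness theorems of Coneris follow from one observation: a strict gap between budget and risk survives some outcome of every choice, whether it is made by the scheduler, the program or the proof. Natural next steps are to mechanize the argument and to see whether it adapts to the urn resources of Elton~\cite{elton} or to the relational logic Foxtrot~\cite{foxtrot}.

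\end{document}
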